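\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionS}{Assumption (S)}
\newtheorem*{assumptionH}{Assumption (H$_\beta$)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pD}{\mathrm{p}^D}
\newcommand{\dist}{\mathrm{d}_\partial}
\newcommand{\qh}{\mathrm{k}}
\newcommand{\td}{\tau_\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}

\title{Quasi-stationary distribution for the Langevin process in cylindrical domains: two-sided estimates and uniform convergence in any dimension}
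\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Langevin process in $\R^d\times\R^d$, driven by a bounded measurable force and absorbed when its position leaves a bounded domain $\OO$. If $\partial\OO$ is locally the graph of a continuous function, we show that the absorbed transition density is comparable to the product of the two principal eigenfunctions, up to a factor $\exp(Ct^{-3})$ of optimal order. The conditioned process therefore converges to its quasi-stationary distribution exponentially fast, uniformly in the initial condition. Both properties were previously known in dimension one. We also prove them for John domains, and more generally when $\partial\OO$ is porous and the quasi-hyperbolic distance grows at most like $\mathrm{dist}(\cdot,\partial\OO)^{-\beta}$ with $\beta<2/3$. The threshold $2/3$ is sharp.
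\end{abstract}

\section{Introduction}

A standard model for a molecular system in contact with a heat bath is the Langevin process $X_t=(q_t,p_t)\in\R^d\times\R^d$, which solves
\begin{equation}\label{eq:langevin}
\left\{\begin{aligned}
\dd q_t&=p_t\,\dd t,\\
\dd p_t&=F(q_t)\,\dd t-\gamma p_t\,\dd t+\sigma\,\dd B_t.
\end{aligned}\right.
\end{equation}
Its metastable states are described by cylinders $D=\OO\times\R^d$, and the local equilibrium in such a state by a quasi-stationary distribution (QSD). Accelerated dynamics algorithms replace the law of a trajectory which has stayed long enough in $D$ with the QSD. The point at which the trajectory entered $D$ is not under control, so one needs a meaning of ``long enough'' which does not depend on it.

Let $\td$ be the exit time from $D$. For a smooth force and a bounded connected $\mathcal C^2$ set $\OO$, Leli\`evre, Ramil and Reygner~\cite{LRR} proved that there is a unique QSD $\mu$, and that for every initial law $\theta$,
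\begin{equation}\label{eq:old}
\big\|\PP_\theta(X_t\in\cdot\,|\,\td>t)-\mu\big\|_{TV}\le\frac{C_\alpha}{\int_D\phi\,\dd\theta}\,\ee^{-\alpha t}.
\end{equation}
Here $\phi$ is the principal eigenfunction and $\alpha$ is any number below the spectral gap. The prefactor is unbounded, since $\phi$ tends to zero at large velocities and on the outgoing and grazing parts of $\partial D$. Existence and convergence results under weaker assumptions on the coefficients and the domain are given in~\cite{GNW,BCOV,GLNW,CLRRV}, again with prefactors which depend on~$\theta$.

The closest earlier work is due to Ramil~\cite{Ramil}. For $d=1$ and a smooth force, he obtained explicit two-sided estimates on the absorbed density and removed the dependence on $\theta$. His proof uses an explicit harmonic function of the integrated Brownian motion on the half-line. He also showed that in $\mathcal C^2$ domains of any dimension, two-sided estimates would follow from sharp bounds on $\PP_x(\td>t)$. In higher dimension, Kim and Weidner~\cite{KW} recently proved boundary Harnack estimates in smooth domains. These are local in phase space, and they exclude the boundary layer in which the process is about to be absorbed. We are not aware of a global two-sided estimate, or of a uniform convergence result, for any bounded domain in dimension $d\ge2$.

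This article proves both in every dimension, for bounded measurable forces and for two classes of non-smooth domains. It also shows that they fail in general bounded domains, and locates the threshold. The argument rests on a difference between two costs, measured by minus the logarithm of a probability. Keeping a speed $v$ in a bounded set costs about $v^4$ per unit time, whereas stopping should cost only about $v^3$. The difficulty is to stop a trajectory that may be threading its way between obstacles. When the boundary is a graph, we translate the trajectory. Otherwise we slow down the flow of its time marginals, at a price given by their Fisher information.

\medskip\textbf{Outline of the article.} Section~\ref{sec:results} contains the assumptions and the statements. All proofs are in Section~\ref{sec:proofs}.

\medskip\textbf{Notation.} Points of $\R^{2d}$ are written $x=(q,p)$. We write $B(z,R)$ for an open ball, $|A|$ for the Lebesgue measure of a set $A$, and $\dist(q)$ for the distance from $q$ to $\partial\OO$. The first hitting time of a closed set $A$ by $X$ is $\tau_A$. The total variation distance between mutually singular probability measures is $2$. The letters $c,C$ denote positive constants which may change from line to line. They may depend on $\OO,\|F\|_\infty,\gamma,\sigma$ and, once these are defined, on the eigenelements of the semigroup, but never on the time or on the starting point.

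\section{Main results}\label{sec:results}

Throughout, $d\ge1$, $\gamma\in\R$, $\sigma>0$, $F:\R^d\to\R^d$ is bounded and measurable, and $\OO$ is a nonempty bounded connected open subset of $\R^d$. By Girsanov's theorem, \eqref{eq:langevin} has a unique weak solution, which is a strong Markov process. We set
\[
D=\OO\times\R^d,\qquad \td=\inf\{t>0:q_t\notin\OO\},\qquad P^D_tf(x)=\E_x[f(X_t)\one_{\td>t}].
\]
The values of $F$ outside $\OO$ play no role, so this covers the setting of~\cite{LRR}. A probability measure $\mu$ on $D$ is a QSD if $\PP_\mu(X_t\in\cdot\,|\,\td>t)=\mu$ for all $t\ge0$.

\subsection{The elliptic case}

Comparability of a Dirichlet heat kernel with the product of the ground states is called \emph{intrinsic ultracontractivity}. The notion is due to Davies and Simon~\cite{DS}. For Brownian motion it holds in many rough domains~\cite{Ban,BB,Aik}, and it is often expressed through the quasi-hyperbolic distance
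\[
\qh(q,q')=\inf_\xi\int_\xi\frac{|\dd z|}{\dist(z)},
\]
where $\xi$ ranges over rectifiable curves from $q$ to $q'$ in $\OO$. We fix a base point $q_\star\in\OO$. Ba\~nuelos~\cite{Ban} proved intrinsic ultracontractivity when $\qh(\cdot,q_\star)\le C\dist^{-\beta}$ with $\beta<2$, under a capacity condition on the boundary. For the Langevin process, the exponent $2$ will be replaced with $2/3$.

\subsection{The absorbed Langevin semigroup}

The next statement introduces the objects of interest. It is proved in~\cite{LRR} for smooth data; see also~\cite{GLNW,CLRRV} for the QSD under low regularity. We include a short proof in the present setting.

\begin{proposition}[Density and principal eigenfunctions]\label{prop:basic}
For $t>0$, the operator $P^D_t$ has a positive density $\pD_t(x,y)$ which satisfies the Chapman--Kolmogorov equation for all $x,y\in D$, and $P^D_t$ is compact on $\mathrm L^2(D)$. There exist $\lambda_0>0$ and positive, bounded, integrable functions $\phi,\psi$ on $D$ such that $\int_D\psi=\int_D\phi\psi=1$ and, everywhere in $D$,
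\[
\int_D\pD_t(x,y)\phi(y)\,\dd y=\ee^{-\lambda_0t}\phi(x),\qquad
\int_D\psi(x)\pD_t(x,y)\,\dd x=\ee^{-\lambda_0t}\psi(y).
\]
The eigenvalue $\ee^{-\lambda_0}$ of $P^D_1$ is algebraically simple, and the rest of the spectrum has radius $\ee^{-\lambda_0-\alpha^*}$ with $\alpha^*\in(0,+\infty]$.
\end{proposition}

In particular $\mu(\dd x)=\psi(x)\dd x$ is a QSD. In the setting of~\cite{LRR}, $P^D_1$ maps each of $\mathrm L^2(D)$ and $\mathcal C^b(\overline D)$ into the other, so $\alpha^*$ is the spectral gap defined there. We are interested in
\[
\Theta(t):=\sup_{x,y\in D}\left|\log\frac{\pD_t(x,y)}{\ee^{-\lambda_0t}\phi(x)\psi(y)}\right|\in[0,+\infty].
\]
By the Chapman--Kolmogorov equation, $\Theta$ is nonincreasing. Moreover, for any probability measure $\theta$ on $D$, the density $\psi^\theta_t$ of $\PP_\theta(X_t\in\cdot\,|\,\td>t)$ satisfies
\begin{equation}\label{eq:ratio}
\ee^{-2\Theta(t)}\psi\le\psi^\theta_t\le\ee^{2\Theta(t)}\psi.
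\end{equation}

\subsection{Two-sided estimates and uniform convergence}

We work under either of two assumptions on $\OO$.

\begin{assumptionS}
For every $z\in\partial\OO$ there are a neighborhood $W$ of $z$ and a vector $e\in\R^d$ such that $(\overline\OO\cap W)+se\subset\OO$ for all $s\in(0,1]$.
\end{assumptionS}

This is the segment property. It holds whenever $\OO$ is locally the epigraph of a continuous function, whatever its modulus of continuity.

\begin{assumptionH}
There exist $\eta>0$ and $A>0$ such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item every ball of radius $R\le1$ contains a ball of radius $\eta R$ which does not meet $\partial\OO$;
\item $\qh(q,q_\star)\le A\,\dist(q)^{-\beta}$ for all $q\in\OO$.
\end{enumerate}
\end{assumptionH}

This assumption weakens as $\beta$ increases. Recall that $\OO$ is a John domain if every $q\in\OO$ can be joined to $q_\star$ by a curve $\xi$, parametrized by arc length, with $\dist(\xi(s))\ge cs$. These curves provide the balls in~(i) and give $\qh(q,q_\star)\le C+C|\log\dist(q)|$. John domains, such as the von Koch snowflake, therefore satisfy (H$_\beta$) for every $\beta>0$.

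\begin{theorem}[Two-sided estimates]\label{thm:main}
Assume either {\rm(S)}, and set $\nu=3$, or {\rm(H$_\beta$)} with $\frac12<\beta<\frac23$, and set $\nu=\frac{3\beta}{2-3\beta}$. There exists $C>0$ such that $\Theta(t)\le Ct^{-\nu}$ for all $t\in(0,1]$. Equivalently, for $t\in(0,1]$ and $x,y\in D$,
\[
\ee^{-Ct^{-\nu}}\phi(x)\psi(y)\le\ee^{\lambda_0t}\,\pD_t(x,y)\le\ee^{Ct^{-\nu}}\phi(x)\psi(y).
\]
\end{theorem}

For $\beta\le1/2$, and in particular for John domains, the estimate thus holds with every $\nu>3$. The next result removes the factor $1/\int\phi\,\dd\theta$ from~\eqref{eq:old} with no loss in the rate, and it holds in a stronger sense than total variation.

\begin{theorem}[Uniform convergence to the QSD]\label{thm:uniform}
Assume {\rm(S)}, or {\rm(H$_\beta$)} with $\beta<\frac23$. For every $\alpha\in(0,\alpha^*)$ there exists $C_\alpha>0$ such that, for all $t\ge1$ and all probability measures $\theta$ on $D$,
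\[
\Theta(t)\le C_\alpha\ee^{-\alpha t},\qquad \sup_{y\in D}\left|\frac{\psi^\theta_t(y)}{\psi(y)}-1\right|\le C_\alpha\ee^{-\alpha t}.
\]
Consequently $\mu$ is the only QSD, and for all $t\ge0$,
\[
\sup_\theta\big\|\PP_\theta(X_t\in\cdot\,|\,\td>t)-\mu\big\|_{TV}\le C_\alpha\ee^{-\alpha t}.
\]
\end{theorem}

Both values of $\nu$ in Theorem~\ref{thm:main} are optimal, and so is the threshold $2/3$.

\begin{theorem}[Optimality]\label{thm:sharp}
Fix $F$, $\gamma$ and $\sigma$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $\OO$, there exists $c>0$ such that $\Theta(t)\ge ct^{-3}$ for small $t$.
\item For $d\ge2$ and $\beta>\frac12$, there exists a domain satisfying {\rm(H$_\beta$)} such that:
\begin{itemize}
\item if $\beta<\frac23$, then $\Theta(t)\ge ct^{-3\beta/(2-3\beta)}$ for small $t$;
\item if $\beta=\frac23$, then $\Theta(t)=+\infty$ for small $t$;
\item if $\beta>\frac23$, then $\sup_{x\in D}\|\PP_x(X_t\in\cdot\,|\,\td>t)-\mu\|_{TV}=2$ for every $t>0$.
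\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether $\nu=3$ is admissible for all John domains. We also do not decide whether Theorem~\ref{thm:uniform}, which only concerns large times, holds at $\beta=2/3$. Unlike~\cite{Ramil}, we give no explicit equivalent of $\phi$ and $\psi$, and unlike~\cite{CLRRV}, we only treat a constant diffusion coefficient.
\end{remark}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:prelim} collects estimates which hold in every domain, and Section~\ref{sec:basic} proves Proposition~\ref{prop:basic}. The main step is Section~\ref{sec:escape}, where we show that a process which has a fair chance to survive also has a fair chance to reach a fixed compact set. Theorems~\ref{thm:main} and~\ref{thm:uniform} are deduced in Section~\ref{sec:box}, and Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

Dividing $q$ and $p$ by $\sigma$, we assume that $\sigma=1$. We work on the canonical space, with filtration $(\mathcal F_t)$. We denote by $\PP^0_x$ the law of the \emph{free process}, for which $F=0$ and $\gamma=0$. Its transition density is
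\begin{equation}\label{eq:gauss}
g_t((q,p),(q',p'))=\Big(\frac{\sqrt3}{\pi t^2}\Big)^d\exp\Big(-\frac6{t^3}\Big|q'-q-t\frac{p+p'}2\Big|^2-\frac{|p'-p|^2}{2t}\Big).
\end{equation}
Conditionally on $X_t=(q',p')$, its position at time $ut$, for $u\in[0,1]$, is
\begin{equation}\label{eq:bridge}
q+(3u^2-2u^3)(q'-q)+tu(1-u)\big((1-u)p-up'\big)+t^{3/2}Y_u,
\end{equation}
where $Y$ is a continuous centered Gaussian process whose law only depends on $d$. Finally, we set
\[
K=\overline B\big(q_\star,\dist(q_\star)/4\big)\times\overline B\big(0,\dist(q_\star)^{1/3}\big),\qquad
G_T=\big\{x\in D:\PP_x(\td>T)\ge\ee^{-1/T^3}\big\}.
\]

\subsection{Preliminary estimates}\label{sec:prelim}

\begin{lemma}[Comparison with the free process]\label{lem:compare}
There exist $t_0\in(0,1]$ and $M\ge1$ such that, for $t\in(0,t_0]$ and $x=(q,p)\in D$:
\begin{enumerate}[label={\rm(\roman*)}]
\item for $A\in\mathcal F_t$, $\PP_x(A)^2\le C\ee^{Ct|p|^2}\PP^0_x(A)$ and $\PP^0_x(A)^2\le C\ee^{Ct|p|^2}\PP_x(A)$;
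\item if $t|p|\ge2\operatorname{diam}\OO$, then $\PP_x(\td>t)\le C\ee^{-c|p|^2/t}$;
\item if $x\in G_t$, then $|p|\le M/t$ and $\PP^0_x(\td>t)\ge\ee^{-M/t^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\PP^0_x$, the process $B=p_\cdot-p$ is a Brownian motion. The density of $\PP_x$ on $\mathcal F_t$ is $Z=\exp(N_t-\frac12\langle N\rangle_t)$, with $N_t=\int_0^t(F(q_s)-\gamma p_s)\cdot\dd B_s$. The Cauchy--Schwarz inequality gives
\[
\PP_x(A)^2\le\E^0_x[Z^2]\,\PP^0_x(A),\qquad \PP^0_x(A)^2\le\E^0_x[Z^{-1}]\,\PP_x(A).
\]
It also shows that $\E^0_x[Z^2]$ and $\E^0_x[Z^{-1}]$ are at most $\E^0_x[\ee^{6\langle N\rangle_t}]^{1/2}$. Since $\langle N\rangle_t\le Ct(1+|p|^2+\sup_{s\le t}|B_s|^2)$, (i) follows for small $t_0$.

Under $\PP^0_x$, $q_t-q-tp$ is centered Gaussian with covariance $\frac{t^3}3I_d$. If $t|p|\ge2\operatorname{diam}\OO$, survival forces its norm to be at least $t|p|/2$. Hence $\PP^0_x(\td>t)\le C\ee^{-c|p|^2/t}$, and (i) gives (ii) after decreasing $t_0$. The first bound in (iii) follows from (ii), and the second one then follows from (i).
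\end{proof}

\begin{lemma}[Motion inside a ball]\label{lem:ball}
There exists $\epsilon_0\in(0,\frac12]$, depending only on $d$, with the following property. Let $B(z,R)\subset\OO$, $0<t\le\epsilon_0R^{2/3}$ and $\Lambda=\overline B(z,R/2)\times\overline B(0,R/t)$. For $x\in\Lambda$ and every Borel set $A\subset\Lambda$,
\[
\PP^0_x(X_t\in A,\td>t)\ge t^{-2d}\ee^{-CR^2/t^3}|A|.
\]
\end{lemma}

\begin{proof}
For endpoints in $\Lambda$, the exponent in~\eqref{eq:gauss} is at least $-26R^2/t^3$, and the deterministic part of~\eqref{eq:bridge} stays in $\overline B(z,3R/4)$. As $t^{3/2}\le\epsilon_0^{3/2}R$, the bridge stays in $B(z,R)$ with probability at least $1/2$ if $\epsilon_0$ is small. Constant factors can be absorbed in the exponential because $R^2/t^3\ge1$.
\end{proof}

From now on $t_0\le\epsilon_0\dist(q_\star)^{2/3}$. Quasi-hyperbolic geodesics exist, and $\qh(z,z')\ge\log(1+|z-z'|/\dist(z))$, see~\cite{GO}. Given $q\in\OO$, let $n=\lfloor10\,\qh(q,q_\star)\rfloor+1$. Choose points $z_0=q_\star,z_1,\dots,z_n=q$ on a geodesic, with $\qh(z_i,q_\star)=i/10$ for $i<n$, and write $d_i=\dist(z_i)$. Then, for $1\le i\le n$,
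\begin{equation}\label{eq:chain}
|z_{i-1}-z_i|\le d_i/9,\qquad \tfrac89d_i\le d_{i-1}\le\tfrac{10}9d_i,\qquad \qh(z_i,q_\star)\ge(i-1)/10.
\end{equation}

\begin{lemma}[Motion along a chain]\label{lem:chain}
Let $\epsilon_1,\dots,\epsilon_n\in(0,\epsilon_0]$, and let $x=(q,p)$ with $|p|\le\dist(q)^{1/3}/\epsilon_n$. Then
\[
\PP^0_x\Big(\tau_K\le\sum_{i=1}^n\epsilon_id_i^{2/3},\ \tau_K<\td\Big)\ge\exp\Big(-C\sum_{i=1}^n\epsilon_i^{-3}\Big).
\]
\end{lemma}

\begin{proof}
Let $A_i=\overline B(z_i,d_i/4)\times\overline B(0,d_i^{1/3})$, so that $A_0=K$. Apply Lemma~\ref{lem:ball} with $z=z_i$, $R=d_i$ and $t=\epsilon_id_i^{2/3}$. By~\eqref{eq:chain}, the set $\Lambda$ contains $A_i$ and $A_{i-1}$, and $|A_{i-1}|\ge c\,d_i^{4d/3}\ge c\,t^{2d}$. For $i=n$, it also contains $x$. Each step to $A_{i-1}$ thus succeeds with probability at least $\exp(-C\epsilon_i^{-3})$, and the Markov property concludes.
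\end{proof}

\subsection{Proof of Proposition~\ref{prop:basic}}\label{sec:basic}

\step{1} We start with duality. Let $\tilde X=(\tilde q,\tilde p)$ be such that $(\tilde q,-\tilde p)$ solves~\eqref{eq:langevin} with $-\gamma$ in place of $\gamma$. Let $P^*_t$ be $\ee^{d\gamma t}$ times its absorbed semigroup. Since $K$ is invariant under $p\mapsto-p$, the estimates that we prove for $P^D_t$ also hold for $P^*_t$. We claim that for measurable $f,g\ge0$,
\begin{equation}\label{eq:dual}
\int_Df\,P^D_tg=\int_Dg\,P^*_tf.
\end{equation}
For $F$ smooth and $\OO$ of class $\mathcal C^2$, this is the time-reversibility theorem~\cite[Theorem~6.2]{LRRkfp}, also recalled in~\cite{LRR}. For general $F$, take smooth and uniformly bounded $F_m\to F$ almost everywhere. The relative entropy between the corresponding laws on $\mathcal F_t$ is $\frac12\E_x\int_0^t|F-F_m|^2(q_s)\dd s$. It tends to $0$ because $q_s$ has a density, so the laws converge in total variation. The same holds for $\tilde X$. This gives~\eqref{eq:dual} for bounded compactly supported $f,g$, hence for all $f,g\ge0$. For general $\OO$, exhaust it by an increasing sequence of smooth domains and use monotone convergence.

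\step{2} We construct the density. For $F=0$ and $t\le1$, $X_t$ has a Gaussian density bounded by $Ct^{-2d}$. Girsanov's theorem and the Cauchy--Schwarz inequality then give $\|P^D_tf\|_\infty\le Ct^{-d}\|f\|_{\mathrm L^2(D)}$ for bounded $F$. Therefore, for all $t>0$, the kernels $P^D_t(x,\cdot)$ and $P^*_t(y,\cdot)$ have jointly measurable densities $f_{t,x}$ and $f^*_{t,y}$ in $\mathrm L^2(D)$. By~\eqref{eq:dual}, $f_{a+b,x}=P^*_bf_{a,x}$ and $f^*_{a+b,y}=P^D_af^*_{b,y}$ almost everywhere. It follows that
\[
\pD_{a+b}(x,y):=\int_Df_{a,x}\,f^*_{b,y}
\]
depends on $(a,b)$ only through $a+b$. It is a version of $f_{a+b,x}$ as a function of $y$, and of $f^*_{a+b,y}$ as a function of $x$. Hence it satisfies the Chapman--Kolmogorov equation everywhere. It is bounded, and $\pD_t\le Ct^{-2d}$ for $t\le1$. In particular,
\begin{equation}\label{eq:upper}
\pD_{3t}(x,y)\le Ct^{-2d}\,P^D_t\one(x)\,P^*_t\one(y),\qquad t\le1.
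\end{equation}

\step{3} We bound the density from below. Let $t\le t_0$. By Lemmas~\ref{lem:compare}(i) and~\ref{lem:ball}, $P^D_t\one_A(x)\ge a|A|^2$ for $x\in K$ and $A\subset K$, with $a=\ee^{-C/t^3}$. Applied to $A=\{z\in K:\pD_t(x,z)<a|K|/3\}$, this gives $|A|\le|K|/3$. The same holds for $\pD_t(\cdot,y)$ with $y\in K$. Hence $\pD_{2t}\ge(a|K|/3)^2|K|/3$ on $K\times K$. We obtain, for $t\le t_0$,
\begin{equation}\label{eq:lower}
\inf_{K\times K}\pD_t\ge\ee^{-C/t^3},\qquad \pD_{3t}(x,y)\ge\ee^{-C/t^3}P^D_t\one_K(x)\,P^*_t\one_K(y)\quad\text{for }x,y\in D.
\end{equation}
Lemma~\ref{lem:chain} with small $\epsilon_i$ shows that $\PP_x(\tau_K\le t/2,\tau_K<\td)>0$ for every $x\in D$. Thus $P^D_t\one_K>0$, and likewise $P^*_t\one_K>0$. So $\pD_t>0$ for small $t$, and then for all $t$.

\step{4} By Lemma~\ref{lem:compare}(ii), $P^D_t\one$ is integrable. Hence $\pD_t\in\mathrm L^1\cap\mathrm L^\infty(D\times D)$, and $P^D_t$ is Hilbert--Schmidt, as in~\cite{LRR}. We use Jentzsch's theorem~\cite[Theorem~V.6.6]{Sch}: a compact operator on $\mathrm L^2$ with a positive kernel has a positive spectral radius, which is a simple eigenvalue with a positive eigenfunction, and all other eigenvalues have smaller modulus. Applied to $P^D_1$ and $P^*_1$, it yields $\lambda_0\in\R$, $\phi$, $\psi$ and $\alpha^*$. Simplicity is algebraic because $\int\phi\psi>0$.

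We choose the versions for which $\phi=\ee^{\lambda_0}P^D_1\phi$ and $\psi=\ee^{\lambda_0}P^*_1\psi$ everywhere. They are positive and bounded, and therefore integrable by Lemma~\ref{lem:compare}(ii). Since $P^D_t$ commutes with $P^D_1$, we have $P^D_t\phi=c_t\phi$, where $c_t\in(0,1]$ and $c_{t+s}=c_tc_s$. Thus $c_t=\ee^{-\lambda_0t}$. The same argument and~\eqref{eq:dual} give $P^*_t\psi=\ee^{-\lambda_0t}\psi$. Finally, $\ee^{-\lambda_0}\int\psi=\int\psi P^D_1\one<\int\psi$, so $\lambda_0>0$.\qed

\subsection{From survival to the return to a compact set}\label{sec:escape}

Under the assumptions of Theorem~\ref{thm:main}, let $\delta=4/(\nu+1)$. Thus $\delta=1$ under (S), and $\delta=4-6\beta\in(0,1)$ under (H$_\beta$).

\begin{proposition}[Return estimate]\label{prop:escape}
There exists $C_0\ge1$ such that, for all small enough $T$ and all $x\in G_T$,
\[
\PP_x\big(\tau_K\le C_0T^\delta,\ \tau_K<\td\big)\ge\exp\big(-C_0T^{\delta-4}\big).
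\]
\end{proposition}

By Lemma~\ref{lem:compare}(iii), every $x=(q,p)\in G_T$ satisfies
\begin{equation}\label{eq:good}
|p|\le M/T,\qquad \PP^0_x(\td>T)\ge\ee^{-M/T^3}.
\end{equation}
By Lemma~\ref{lem:compare}(i), it is therefore enough to prove the estimate with $\PP^0_x$ in place of $\PP_x$.

\begin{proof}[Proof of Proposition~\ref{prop:escape} under {\rm(S)}]
The property in (S) also holds at interior points, with $e=0$. Cover $\overline\OO$ by finitely many balls whose closed doubles lie in the neighborhoods $W$. We obtain $R_0>0$ and a compact set $\mathcal K\subset\OO$ such that, for each $q\in\OO$, there is a vector $e$ with
\[
\big(\OO\cap B(q,R_0)\big)+se\subset\OO\quad\text{for }s\in[0,1],\qquad \big(\OO\cap B(q,R_0)\big)+e\subset\mathcal K.
\]
Note that $|e|\le\operatorname{diam}\OO$.

Let $x\in G_T$. By~\eqref{eq:good} and the Gaussian tail of the Brownian maximum, there is a constant $M'\ge R_0$ such that $\PP^0_x(\sup_{s\le T}|p_s|>M'/T)\le\frac12\ee^{-M/T^3}$. With $T_1=R_0T/(2M')$, the event
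\[
A=\Big\{\td>T_1,\ \sup_{s\le T_1}|p_s|\le M'/T\Big\}
\]
thus has probability at least $\frac12\ee^{-M/T^3}$. On $A$, the position stays in $\OO\cap B(q,R_0)$ up to time $T_1$. Adding $(s^2e/T_1^2,\,2se/T_1^2)$ to $X_s$ therefore maps $A$ into
\[
A'=\{\td>T_1,\ q_{T_1}\in\mathcal K,\ |p_{T_1}|\le C/T\}.
\]
By the Cameron--Martin formula and the Cauchy--Schwarz inequality,
\[
\PP^0_x(A')\ge\PP^0_x(A)^2\exp(-4|e|^2/T_1^3)\ge\ee^{-C/T^3}.
\]
On $\mathcal K$, the chain length $n$ is bounded above and $\dist$ is bounded below. We conclude by applying Lemma~\ref{lem:chain} at time $T_1$, with $\epsilon_i=cT$ for a small constant $c$.
\end{proof}

Under (H$_\beta$), no translation is available. It is natural to run along the same curve more slowly, but this changes the quadratic variation of the velocity, and the resulting law is singular with respect to $\PP^0_x$. We get around this by preserving only the time marginals of the position. We use the classical fact, going back to Nelson~\cite{Nel}, that extra noise can be compensated by a drift proportional to the logarithmic gradient of the density.

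We also use the following consequence of Girsanov's theorem, see~\cite{Fol}. If $\dd q_t=p_t\dd t$ and $\dd p_t=u_t\dd t+\dd W_t$, with $u$ adapted and $W$ a Brownian motion, then the relative entropy of the law of $(q,p)$ with respect to the free process with the same initial law is at most $\frac12\E\int|u_t|^2\dd t$.

\begin{lemma}[Slowing down]\label{lem:brake}
Assume part {\rm(i)} of {\rm(H$_\beta$)}. There exists $c_1>0$ such that the following holds for all small enough $T$. Let $r=c_1T^6$ and
\[
K_r=\{(q',p')\in D:\dist(q')\ge r,\ |p'|\le r^{1/3}\}.
\]
If $x\in D$ satisfies~\eqref{eq:good}, then
\[
\PP^0_x\big(\tau_{K_r}\le2T,\ \tau_{K_r}<\td\big)\ge\exp\big(-CT^{-3}\log(1/T)\big).
\]
\end{lemma}

\begin{proof}
\step{1} We replace absorption with a smooth penalization. Let $H=2M/T^3$. By~\eqref{eq:good}, there is a compact subset of $\OO$ in which the free process stays during $[0,T]$ with probability at least $\ee^{-H}$. Let $V:\R^d\to[0,1]$ be smooth, equal to $0$ on this set and to $1$ outside a larger compact subset of $\OO$. For $m\ge1$, put
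\[
U(s,y)=\E^0_y\Big[\ee^{-m\int_0^{T-s}V(q_t)\dd t}\Big],\qquad Z=U(0,x)\ge\ee^{-H},\qquad \dd\QQ=Z^{-1}\ee^{-m\int_0^TV(q_t)\dd t}\,\dd\PP^0_x.
\]
The constants $c,C$ below depend neither on $m$ nor on $V$.

The free process is an affine function of its starting point. Hence $\log U$ and all its derivatives in $y$ are bounded. By the Feynman--Kac formula and Girsanov's theorem, under $\QQ$ we have $\dd p_s=u(s,X_s)\dd s+\dd W_s$, with $u=\nabla_p\log U$. It\^o's formula for $\log U$ gives
\begin{equation}\label{eq:energy}
\E_\QQ\int_0^T\Big(\tfrac12|u(s,X_s)|^2+mV(q_s)\Big)\dd s=-\log Z\le H.
\end{equation}
Together with $|p|\le M/T$, this implies
\begin{equation}\label{eq:moment}
\sup_{s\le T}\E_\QQ|p_s|^2\le C/T^2.
\end{equation}
The density of $X_s$ under $\QQ$ is
\[
\rho_s(y)=Z^{-1}U(s,y)\,g_s(x,y)\,\E^0_x\Big[\ee^{-m\int_0^sV(q_t)\dd t}\,\Big|\,X_s=y\Big]\le\ee^Hg_s(x,y),
\]
and it solves
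\begin{equation}\label{eq:fp}
\partial_s\rho+p\cdot\nabla_q\rho+\operatorname{div}_p(u\rho)=\tfrac12\Delta_p\rho.
\end{equation}
By~\eqref{eq:bridge}, the function $\log(\rho_s/g_s(x,\cdot))$ and all its derivatives in $y$ are bounded, uniformly in $s\in[T/4,T]$ for fixed $m$. This justifies the integrations by parts below. It also shows that $\nabla_p\log\rho_s$ has bounded derivatives.

\step{2} We bound the Fisher information $I(s)=\int|\nabla_p\log\rho_s|^2\rho_s$. Let $\mathcal E(s)=\int\rho_s\log\rho_s$. By~\eqref{eq:fp},
\[
\mathcal E'(s)=\int u\cdot\nabla_p\rho_s-\tfrac12I(s)\le\E_\QQ|u(s,X_s)|^2-\tfrac14I(s).
\]
We have $\mathcal E(T/4)\le H+\log\sup g_{T/4}\le CT^{-3}$. Comparing $\rho_T$ with a standard Gaussian density centered at $(q,0)$, and using~\eqref{eq:moment}, we also have
\[
\mathcal E(T)\ge-d\log(2\pi)-\tfrac12\E_\QQ|X_T-(q,0)|^2\ge-CT^{-2}.
\]
With~\eqref{eq:energy}, we obtain
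\begin{equation}\label{eq:fisher}
\int_{T/4}^TI(s)\,\dd s\le CT^{-3}.
\end{equation}

\step{3} We choose the time at which the process will stop. Let $\Delta\in(0,T/2]$ and $r=\eta\Delta^{3/2}/2$. By (H$_\beta$)(i), every ball of radius $\Delta^{3/2}$ contains a ball of radius $r$ on which $\dist\ge r$. Under $\PP^0_y$, $q_\Delta$ is Gaussian with covariance $\frac{\Delta^3}3I_d$. Hence there is $\kappa\in(0,1)$, depending only on $d$ and $\eta$, such that $\PP^0_y(\dist(q_\Delta)\ge r)\ge\kappa$ for \emph{all} $y\in\R^{2d}$. Pinsker's inequality on the time interval $[s-\Delta,s]$ gives, for $s\in[T/2,T]$,
\[
\QQ(\dist(q_s)\ge r)\ge\kappa-\Big(\tfrac14\E_\QQ\int_{s-\Delta}^s|u(t,X_t)|^2\dd t\Big)^{1/2}.
\]
By~\eqref{eq:energy}, the average of the square root over $s\in[T/2,T]$ is at most $(\Delta H/T)^{1/2}$. We take $\Delta=\kappa^2T/(4H)$, so that this bound equals $\kappa/2$, and $r=c_1T^6$ for a constant $c_1$. Again by~\eqref{eq:energy}, the average of $\QQ(q_s\notin\OO)$ is at most $2H/(mT)$, which is below $\kappa/4$ for large $m$. Thus
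\[
a(s):=\QQ\big(q_s\in\OO,\ \dist(q_s)\ge r\big)
\]
has average at least $\kappa/4$. It is therefore at least $\kappa/8$ on a proportion at least $\kappa/8$ of $[T/2,T]$.

For $z\ge0$, let $\zeta(z)=\min(1,T^{12}+4z/T)$. Then
\begin{equation}\label{eq:zeta}
\int_0^{T/4}\frac{\dd z}{\zeta(z)}\le CT\log(1/T).
\end{equation}
By~\eqref{eq:fisher} and Fubini's theorem, the average of $\int_0^{T/4}I(s-z)\zeta(z)^{-1}\dd z$ over $s\in[T/2,T]$ is at most $CT^{-3}\log(1/T)$. Markov's inequality provides $s_*\in[T/2,T]$ such that
\begin{equation}\label{eq:sstar}
a(s_*)\ge\kappa/8,\qquad \int_0^{T/4}\frac{I(s_*-z)}{\zeta(z)}\,\dd z\le CT^{-3}\log(1/T).
\end{equation}

\step{4} We add noise without changing the marginals. For $s\in[0,s_*]$, let $\vartheta(s)=\zeta(s_*-s)^{1/3}$. This function is Lipschitz continuous and nonincreasing. It equals $1$ on $[0,s_*-T/4]\supset[0,T/4]$, and $\vartheta(s_*)=T^4$. Let $X'=(q',p')$ start from $x$ and solve
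\[
\dd q'_s=p'_s\,\dd s,\qquad \dd p'_s=\Big(u+\frac{\vartheta^{-3}-1}2\nabla_p\log\rho_s\Big)(s,X'_s)\,\dd s+\vartheta^{-3/2}\,\dd W_s.
\]
The term containing $\rho_s$ vanishes for $s\le T/4$, so the coefficients are smooth in space with bounded derivatives. Since $\operatorname{div}_p(\rho\nabla_p\log\rho)=\Delta_p\rho$, equation~\eqref{eq:fp} shows that $\rho$ solves the Fokker--Planck equation of $X'$. For such coefficients, uniqueness holds by duality with the backward equation. Hence $X'_s$ has density $\rho_s$ for $0<s\le s_*$.

\step{5} We change time. Let $t(s)=\int_0^s\vartheta^{-1}$ and $t_*=t(s_*)$. Then
\[
t_*\le T+\int_0^{T/4}(4z/T)^{-1/3}\dd z\le2T.
\]
Define $\bar X=(\bar q,\bar p)$ on $[0,t_*]$ by $\bar X_{t(s)}=(q'_s,\vartheta(s)p'_s)$. Then $\bar X_0=x$, $\dd\bar q_t=\bar p_t\dd t$ and $\dd\bar p_t=\bar u_t\dd t+\dd\bar W_t$. Here $\bar W_{t(s)}=\int_0^s\vartheta^{-1/2}\dd W$ is a \emph{standard} Brownian motion in the variable $t$, and
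\[
\bar u_{t(s)}=\vartheta\Big(\dot\vartheta\,p'_s+\vartheta\,u+\frac{\vartheta^{-2}-\vartheta}2\nabla_p\log\rho_s\Big).
\]
As $\dd t=\dd s/\vartheta$, Step~4 gives
\[
\E\int_0^{t_*}|\bar u_t|^2\dd t\le3\int_0^{s_*}\Big(\vartheta\dot\vartheta^2\,\E_\QQ|p_s|^2+\E_\QQ|u(s,X_s)|^2+\one_{\vartheta<1}\vartheta^{-3}I(s)\Big)\dd s.
\]
Where $\vartheta<1$, we have $\vartheta^{3}=\zeta(s_*-s)$ and $\vartheta\dot\vartheta^2=16/(9T^2\zeta(s_*-s))$. By~\eqref{eq:energy}, \eqref{eq:moment}, \eqref{eq:zeta} and~\eqref{eq:sstar}, the right-hand side is at most $CT^{-3}\log(1/T)$. Continue $\bar X$ as a free process up to time $2T$, and call $\bar\QQ$ its law. Its relative entropy $\bar H$ with respect to $\PP^0_x$ satisfies $\bar H\le CT^{-3}\log(1/T)$.

\step{6} We remove the penalization. Since $\bar p_{t_*}=T^4p'_{s_*}$, \eqref{eq:moment} shows that $|\bar p_{t_*}|>r^{1/3}$ with probability at most $CT^2$. By~\eqref{eq:sstar}, $\bar X_{t_*}\in K_r$ with probability at least $\kappa/8-CT^2$. Moreover $\E\int_0^{t_*}V(\bar q_t)\dd t\le T^{-4}H/m$ by~\eqref{eq:energy}. For $T$ small and then $m$ large, the event
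\[
A_m=\Big\{\tau_{K_r}\le2T,\ \int_0^{\tau_{K_r}}V(q_t)\dd t\le m^{-1/2}\Big\}
\]
therefore satisfies $\bar\QQ(A_m)\ge\kappa/16$. The entropy inequality $\bar\QQ(A_m)\log(1/\PP^0_x(A_m))\le\bar H+\log2$ yields
\[
\PP^0_x(A_m)\ge\exp\big(-CT^{-3}\log(1/T)\big),
\]
uniformly in large $m$. The events $A_m$ decrease. On their intersection, either $\tau_{K_r}=0$ or $V(q_t)=0$ for all $t\le\tau_{K_r}$. In both cases $\tau_{K_r}<\td$. Letting $m\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:escape} under {\rm(H$_\beta$)}]
Let $r=c_1T^6$ and $N=\lfloor10Ar^{-\beta}\rfloor+1$, which is of order $T^{-6\beta}$. The chain from a point of $K_r$ has length $n\le N$. By~\eqref{eq:chain} and (H$_\beta$)(ii), it satisfies $d_i\le Ci^{-1/\beta}$. Take $\epsilon_i=\epsilon_0(i/N)^{1/(6\beta)}$ in Lemma~\ref{lem:chain}. Since $2\beta>1$,
\[
\sum_{i=1}^n\epsilon_i^{-3}\le C\sum_{i=1}^N(N/i)^{\frac1{2\beta}}\le CN\le CT^{\delta-4}
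\]
and
\[
\sum_{i=1}^n\epsilon_id_i^{2/3}\le CN^{-\frac1{6\beta}}\sum_{i=1}^Ni^{-\frac1{2\beta}}\le CN^{1-\frac2{3\beta}}\le CT^\delta.
\]
As $\delta<1$, we have $2T\le CT^\delta$ and $T^{-3}\log(1/T)\le CT^{\delta-4}$. Lemma~\ref{lem:brake} and the strong Markov property at time $\tau_{K_r}$ give the result.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:uniform}}\label{sec:box}

The next proof adapts the box argument of Bass and Burdzy~\cite{BB}, see also~\cite{Aik}. Here the boxes are the sets $G_T$, which are defined by survival probabilities rather than geometrically.

\begin{proposition}[Conditioned return]\label{prop:core}
Under the assumptions of Theorem~\ref{thm:main}, for all small enough $t$,
\[
P^D_t\one(x)\le\ee^{Ct^{-\nu}}P^D_t\one_K(x)\qquad\text{for all }x\in D.
\]
\end{proposition}

\begin{proof}
Let $T_0=(c_2t)^{1/\delta}<1$, with $c_2$ to be chosen. For $j\ge0$, set
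\[
T_j=2^{-j}T_0,\qquad N_j=C_0T_j^{\delta-4},\qquad m_j=\big\lceil(N_{j+1}+j+1)T_j^3\big\rceil,\qquad s_j=\sum_{i\ge j}m_iT_i.
\]
We have $m_j\le18C_0T_j^{\delta-1}$, so $s_0\le CT_0^\delta$. We fix $c_2$, independent of $t$, such that $s_0+C_0T_0^\delta\le t/2$.

Let $E_j\in\mathcal F_{s_j}$ be the event that, at one of the times $s_{j+1}+iT_j$ with $0\le i<m_j$, the process has not been absorbed and lies in $G_{T_j}$. From a point outside $G_{T_j}$, the probability to survive for a time $T_j$ is less than $\ee^{-1/T_j^3}$. The Markov property thus gives
\begin{equation}\label{eq:box1}
\PP_x\big(E_j^c\cap\{\td>s_j\}\,\big|\,\mathcal F_{s_{j+1}}\big)\le\ee^{-m_j/T_j^3}\le\ee^{-N_{j+1}-j-1}.
\end{equation}
Let $h(x)=\PP_x(\tau_K\le t/2,\tau_K<\td)$. Proposition~\ref{prop:escape}, applied at the first time which realizes $E_j$, gives
\begin{equation}\label{eq:box2}
\PP_x(E_j)\le\ee^{N_j}h(x).
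\end{equation}
The bound in~\eqref{eq:box1} tends to $0$ as $j\to\infty$. So, almost surely on $\{\td>t\}$, some $E_j$ occurs. We split according to the smallest such $j$. Since $E_{j+1}\in\mathcal F_{s_{j+1}}$, \eqref{eq:box1} and~\eqref{eq:box2} yield
\begin{align*}
\PP_x(\td>t)&\le\PP_x(E_0)+\sum_{j\ge0}\PP_x\big(E_{j+1}\cap E_j^c\cap\{\td>s_j\}\big)\\
&\le\Big(\ee^{N_0}+\sum_{j\ge0}\ee^{-j-1}\Big)h(x)\le2\ee^{N_0}h(x).
\end{align*}
Here $N_0=Ct^{1-4/\delta}=Ct^{-\nu}$. Finally, $P^D_t\one_K(x)\ge\ee^{-C/t^3}h(x)$ by~\eqref{eq:lower} and the strong Markov property at time $\tau_K$. This concludes because $\nu\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:lower} and the eigenvalue equation, $\inf_K\phi>0$. Therefore
\[
(\inf\nolimits_K\phi)\,P^D_t\one_K\le\ee^{-\lambda_0t}\phi\le\|\phi\|_\infty P^D_t\one.
\]
With Proposition~\ref{prop:core}, we obtain for small $t$
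\[
\ee^{-Ct^{-\nu}}\phi\le P^D_t\one_K\le P^D_t\one\le\ee^{Ct^{-\nu}}\phi.
\]
The same inequalities hold for $P^*_t$ and $\psi$. Inserting them into~\eqref{eq:upper} and~\eqref{eq:lower} gives $\Theta(3t)\le Ct^{-\nu}$ for small $t$. The result follows because $\Theta$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Increasing $\beta$ if necessary, we may apply Theorem~\ref{thm:main}. The spectral projection of $P^D_1$ for the eigenvalue $\ee^{-\lambda_0}$ is $\Pi f=\phi\int\psi f$. Since $P^D_s\one\le1$ and $P^*_s\one\le\ee^{d\gamma s}$, Schur's test bounds $P^D_s$ on $\mathrm L^2(D)$ uniformly in $s\le1$. The spectral radius formula then gives
\[
\|P^D_s-\ee^{-\lambda_0s}\Pi\|_{\mathrm L^2\to\mathrm L^2}\le C_\alpha\ee^{-(\lambda_0+\alpha)s},\qquad s\ge0.
\]
For $t=1+s$, the Chapman--Kolmogorov equation yields
\[
\pD_t(x,y)-\ee^{-\lambda_0t}\phi(x)\psi(y)=\int_D\pD_{1/2}(x,\cdot)\,\big(P^D_s-\ee^{-\lambda_0s}\Pi\big)\pD_{1/2}(\cdot,y).
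\]
By Theorem~\ref{thm:main}, $\|\pD_{1/2}(x,\cdot)\|_{\mathrm L^2}\le C\phi(x)$ and $\|\pD_{1/2}(\cdot,y)\|_{\mathrm L^2}\le C\psi(y)$. Hence
\[
\left|\frac{\pD_t(x,y)}{\ee^{-\lambda_0t}\phi(x)\psi(y)}-1\right|\le C_\alpha\ee^{-\alpha t},\qquad t\ge1.
\]
The ratio is at least $\ee^{-\Theta(1)}$, so $\Theta(t)\le C_\alpha\ee^{-\alpha t}$ after increasing $C_\alpha$. The bound on $\psi^\theta_t/\psi$ follows from~\eqref{eq:ratio}. Integrating it gives the total variation bound, which is trivial for $t\le1$. Taking for $\theta$ any QSD shows that $\theta=\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of {\rm(i)}]
Fix $x=(q,0)\in D\setminus K$. As $t\to0$, $\PP_x(\td>t)\to1$. On the other hand, $\PP_x(X_t\in K)\le C\ee^{-c/t^3}$ by Lemma~\ref{lem:compare}(i). By~\eqref{eq:ratio}, $\ee^{-2\Theta(t)}\mu(K)\le C\ee^{-c/t^3}$ for small $t$.
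\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
It is enough to treat $\frac12<\beta\le1$. We attach thin wavy corridors to a square. For $n\ge2$, let $w_n=8^{-n}$, $\ell_n=w_n^{1-\beta}$ and
\[
\Sigma_n=\big\{(a,b)\in\R^2:|b-2^{-n}-w_n\sin(a/w_n)|<w_n/4\big\},\qquad \mathcal C_n=\Sigma_n\cap\{0\le a<\ell_n\}.
\]
Define
\[
\OO=\Big(\big((-1,0)\times(0,1)\big)\cup\bigcup_{n\ge2}\mathcal C_n\Big)\times(0,1)^{d-2},
\]
and let $q_\star$ be the center of the cube $(-1,0)\times(0,1)^{d-1}$. This set is open, bounded and connected. Let $D_n$ be the set of points of $D$ whose first two coordinates lie in $\mathcal C_n$.

\step{1} We check (H$_\beta$). The corridors lie in the disjoint strips $|b-2^{-n}|\le\frac54w_n$. A ball of radius $R$ contains a ball of radius $R/100$ whose center satisfies $|b|\ge R/2$. This smaller ball meets at most one strip. Inside it, $\partial\OO$ is contained in a bounded number of hyperplanes and $1$-Lipschitz graphs. This gives (H$_\beta$)(i).

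For $q$ in the cube, the segment $[q,q_\star]$ has quasi-hyperbolic length at most $C+C|\log\dist(q)|$. For $q$ in the $n$-th corridor, we have $\dist(q)\le w_n$. Move first to a distance of order $w_n$ from $\partial\OO$, then follow the corridor, and then go straight to $q_\star$. We find
\[
\qh(q,q_\star)\le C|\log\dist(q)|+C\ell_n/w_n\le C\dist(q)^{-\beta}.
\]

\step{2} We show that leaving a corridor is unlikely, at any speed. Write $w=w_n$, with $n$ large, and let $\pi$ be the projection on the first two coordinates.

Every segment of length $20w$ contains a point at which $|b-2^{-n}-w\sin(a/w)|>w/2$. Otherwise its vertical extent would be at most $3w$, and its horizontal extent more than $19w$. It would then be the graph of an affine function which is above $2^{-n}$ at two consecutive maxima of the sine, and below $2^{-n}$ at the minimum between them. This is impossible. Since the function inside the absolute value is $\sqrt2$-Lipschitz, such a point is at distance more than $w/8$ from $\Sigma_n$.

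Start from any $(q,p)\in D_n$ whose first coordinate is at least $22w$. Write $\pi p=|\pi p|\,\omega$ with $\omega$ a unit vector. With $\Phi(s)=\int_0^s\ee^{-\gamma t}\dd t$, equation~\eqref{eq:langevin} gives
\[
q_s=q+\Phi(s)p+\int_0^s\Phi(s-t)F(q_t)\,\dd t+\int_0^s\ee^{-\gamma(s-t)}B_t\,\dd t.
\]
By scaling and rotation invariance, the event
\[
\sup_{s\le w^{2/3}}\big|\pi B_s-40sw^{-1/3}\omega\big|\le w^{1/3}/10
\]
has a probability $c_3>0$ which does not depend on $w$ or $\omega$. On this event, for $s\le w^{2/3}$,
\[
\big|\pi q_s-\pi q-\big(\Phi(s)|\pi p|+20s^2w^{-1/3}\big)\omega\big|\le w/10+Cw^{4/3}\le w/8.
\]
The coefficient of $\omega$ increases continuously from $0$ to at least $20w$. So $\pi q_s$ leaves $\Sigma_n$, and the process is absorbed, before its first coordinate has decreased by $22w$.

Let $x_n=(z_n,0)$, where $z_n$ has first coordinate $\ell_n/2$, lies above the central curve of $\mathcal C_n$, and has its last $d-2$ coordinates equal to $1/2$. The strong Markov property gives
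\[
\PP_{x_n}(X\text{ leaves }D_n\text{ before }\td)\le(1-c_3)^{\lfloor\ell_n/(44w_n)\rfloor}\le C\exp(-cw_n^{-\beta}).
\]

\step{3} We compare this with the cost of staying in place. With $R=w_n/10$, we have $B(z_n,R)\subset\OO$. By Lemmas~\ref{lem:ball} and~\ref{lem:compare}(i), the process started in $\overline B(z_n,R/2)\times\overline B(0,R^{1/3})$ is alive and in this set at time $\epsilon_0R^{2/3}$, with probability at least $c$. Hence $\PP_{x_n}(\td>t)\ge c\exp(-Ctw_n^{-2/3})$ for all $t>0$. With~\eqref{eq:ratio} and Step~2, we get
\begin{equation}\label{eq:final}
\ee^{-2\Theta(t)}\mu(D\setminus D_n)\le\PP_{x_n}(X_t\notin D_n\,|\,\td>t)\le C\exp\big(C_4tw_n^{-2/3}-c_4w_n^{-\beta}\big)
\end{equation}
for some constants $c_4,C_4>0$. The sets $D_n$ are disjoint, so $\mu(D_n)\to0$.

If $\beta>2/3$, the right-hand side of~\eqref{eq:final} tends to $0$ as $n\to\infty$, for every $t$. The total variation distance to $\mu$ then tends to $2$. If $\beta=2/3$, the same holds for $t<c_4/C_4$, and so $\Theta(t)=+\infty$ for such $t$. If $\beta<2/3$ and $t$ is small, take the largest $n$ such that $C_4tw_n^{-2/3}\le\frac12c_4w_n^{-\beta}$. Then $w_n^{-\beta}\ge ct^{-3\beta/(2-3\beta)}$, and~\eqref{eq:final} gives the lower bound on $\Theta(t)$.
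\end{proof}

\end{document}
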